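\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Walks in a Weyl chamber of type $B$]{A short proof of the asymptotics for walks in a Weyl chamber of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feierl determined the asymptotic number of reflectable lattice walks of length $n$ in the region $0<x_1<\dots<x_k$, both for a fixed and for a free end point. We give a short, self-contained proof of the two formulas, with their constants and error terms, for the same class of weighted step sets. Both follow from one expansion that is uniform in the end point: we evaluate it at a point to get the first, and sum it by the midpoint rule to get the second. The second order term originally stated for a fixed end point is incorrect. We find its true value and improve the error bound from $O(n^{-5/3})$ to $O(n^{-2})$.
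\end{abstract}

\maketitle

\section{Introduction}

Vicious walkers above a wall, non-crossing tangled diagrams and several other combinatorial objects can be encoded as lattice walks in the region $0<x_1<\dots<x_k$, a Weyl chamber of type $B$. The reflection principle of Gessel and Zeilberger~\cite{GZ} counts such walks for the step sets classified by Grabiner and Magyar~\cite{GM}. It yields an alternating sum of $2^kk!$ terms, and these cancel to a high order when the number $n$ of steps is large.

After work on special cases by Krattenthaler, Guttmann and Viennot~\cite{KGV}, and on the order of growth by Grabiner~\cite{Gr} and Chen et al.~\cite{CQRZ}, precise asymptotics were obtained by Feierl~\cite{FB}. His main result consists of a formula for a fixed end point \cite[Theorem~5.1]{FB} and a formula for a free end point \cite[Theorem~6.2]{FB}. To control the cancellations he develops a factorisation of determinants by contour integrals. The first formula then comes from the saddle point method. For the second, he sums over the end points by an identity between Schur functions and odd orthogonal characters. This leads to another saddle point analysis, in which a quotient of determinants has to be expanded at as many as $2^k$ points.

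The purpose of this paper is to prove both formulas (Theorems~\ref{thm:fixed} and~\ref{thm:free} below) in a simpler way. We need no factorisation of determinants and no character identity, and we expand only one integral, at only one point. The cancellations are accounted for by the fact that a polynomial which changes sign under all reflections has no terms of degree less than $k^2$. The resulting expansion (Proposition~\ref{prop:uniform}) is uniform in the end point, so we may sum over the end points \emph{after} passing to asymptotics. The sum is a Riemann sum of a function that vanishes on the walls. For such a function the midpoint rule is accurate to second order in the mesh, and this is exactly the required relative error $O(n^{-1})$.

One term of the original statement has to be changed. In \cite[Theorem~5.1]{FB} the leading term is multiplied by $1+\frac1{n\Lambda}+O(n^{-5/3})$, where $\Lambda$ is the variance of one coordinate of a step. This fails already for Dyck paths (see Remark~\ref{rem:correction}). We prove the formula with the factor $1+\frac{c}{n\Lambda}+O(n^{-2})$, for an explicit $c$ depending on the steps and on both end points. The leading term, and the whole of the formula for a free end point, are as in~\cite{FB}.

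Several of our ingredients have been used before, and the closest work concerns multiplicities in tensor powers. Their Gaussian approximation is due to Biane~\cite{Bi}; see also Tate and Zelditch~\cite{TZ}. Coulembier, Etingof and Ostrik~\cite[Section~2]{CEO} treat the sum of these approximations as a Riemann sum, and evaluate its limit by the Macdonald--Mehta--Opdam identity; they give no error term. Larsen~\cite{La}, following a suggestion in~\cite{TZ}, obtains the order of growth by applying difference operators to an Edgeworth expansion. Like him, we expand so far that the remainders can be summed trivially. That skew symmetry determines the first surviving Taylor term is classical, and familiar from Weyl's dimension formula. Feierl himself reads off Taylor coefficients of determinants directly in his later paper on type $A$~\cite{FA}, though a free end point still requires a separate saddle point analysis there. Complete expansions for fixed end points are discussed by Chapon, Fusy and Raschel~\cite{CFR}. For walks that need not be reflectable, leading terms are known from much longer probabilistic arguments \cite{KS,DW,DFZ}. What we add is a direct route to Feierl's statements at their full precision, the main points being the use of the midpoint rule and the computation of $c$.

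Section~\ref{sec:walks} describes the model and derives the integral formula, and Section~\ref{sec:steps} deals with periodicity. The uniform expansion is proved in Section~\ref{sec:expansion}, and the two theorems are deduced from it in Sections~\ref{sec:fixed} and~\ref{sec:free}. Section~\ref{sec:applications} lists the corrected second order terms for the standard models. The one definite integral that we need beyond the Gaussian is evaluated in the appendix. The proofs of the theorems use none of the results cited above.

\section{Reflectable walks of type $B$}\label{sec:walks}

We begin by recalling the model of~\cite{FB}. Let
\[ \W^0=\{x\in\R^k\ :\ 0<x_1<\dots<x_k\}, \]
let $\W$ be its closure, and let $G$ be the group of signed permutation matrices of size $k$. The set $\mathcal A$ of \emph{atomic steps} is either
\[ \{\pm e_1,\dots,\pm e_k\}\qquad\text{or}\qquad\{-1,+1\}^k, \]
and $\mathcal L$ is the lattice that it spans. In the first case $\mathcal L=\Z^k$, and in the second $\mathcal L$ consists of the integer vectors whose coordinates all have the same parity. A \emph{composite step} is a finite, possibly empty, sequence of atomic steps. Every composite step has a non-negative weight, and the set $\mathcal S$ of those with positive weight is finite.

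\begin{assumption}\label{ass}
The weight of a composite step does not change when a reflection in $G$ is applied to an initial segment of it. Moreover, $\mathcal S$ contains a non-empty sequence.
\end{assumption}

This is in force throughout. The first condition is that of~\cite{FB}. The second only excludes a walker who never moves, for whom the asymptotic formulas are undefined.

The weight of a walk is the product of the weights of its composite steps. A walk is \emph{confined} if it is in $\W^0$ after every atomic step. For $u,v\in\W^0\cap\mathcal L$ we write $P_n^+(u\to v)$ for the total weight of the confined walks from $u$ to $v$ with $n$ composite steps, and we put $P_n^+(u)=\sum_vP_n^+(u\to v)$.

Reflecting the first $j$ entries of a composite step, and then the first $j-1$, changes the $j$-th entry only. The reflections generate $G$, which is transitive on $\mathcal A$. Hence all composite steps of length $m$ have the same weight $w_m$, and the \emph{step generating function} is
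\[ S(z)=\sum_{m\ge0}w_mA(z)^m,\qquad\text{where}\quad A(z)=\sum_{a\in\mathcal A}z_1^{a_1}\cdots z_k^{a_k}. \]
We write $\one=(1,\dots,1)$, $e^x=(e^{x_1},\dots,e^{x_k})$ and $\T=(\R/2\pi\Z)^k$, and we set
\[ D_u(x)=\sum_{g\in G}\det(g)\,e^{gu\cdot x}=\det_{1\le j,m\le k}\big(2\sinh(u_mx_j)\big). \]
The following lemma is the reflection principle of \cite{GZ,FB}. We prove it by the usual rule for multiplying an alternant by a symmetric function.

\begin{lemma}\label{lem:integral}
For $u,v\in\W^0\cap\mathcal L$ we have
\begin{equation}\label{eq:integral}
P_n^+(u\to v)=\frac1{(2\pi)^k}\int_{\T}D_u(i\varphi)\,S(e^{i\varphi})^n\,e^{-iv\cdot\varphi}\,d\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Since $\mathcal A$ is $G$-invariant, $A(e^x)D_u(x)=\sum_{a\in\mathcal A}D_{u+a}(x)$. Each $u+a$ lies in $\W$ (for the second step set, note that $u_{j+1}-u_j\ge2$). If $u+a\in\partial\W$, then the determinant $D_{u+a}$ has a zero column or two equal columns. So only the steps ending in $\W^0$ contribute. By iteration, $A(e^x)^mD_u(x)$ is the sum of $D_v(x)$ over the end points $v$ of all confined walks of $m$ atomic steps, and therefore
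\[ S(e^x)^nD_u(x)=\sum_{v\in\W^0\cap\mathcal L}P_n^+(u\to v)D_v(x). \]
For $v\in\W^0$ we have $gv\in\W^0$ only if $g$ is the identity. Thus $P_n^+(u\to v)$ is the coefficient of $e^{v\cdot x}$ on the left hand side.
\end{proof}

\section{Step generating functions}\label{sec:steps}

From now on the starting point $u\in\W^0\cap\mathcal L$ is fixed, and implied constants may depend on $u$, $k$ and the weights. Let $\M$ be the set of points of $\T$ at which $|S(e^{i\varphi})|$ is maximal. The next lemma will allow us to look at the origin only.

\begin{lemma}\label{lem:lattice}
The set $\M$ is a subgroup of $\{0,\pi\}^k$. The end points of all $n$-step walks from $u$ lie in a set $\Gamma_n\subseteq\mathcal L$ that is a union of $2^k/|\M|$ cosets of $2\Z^k$, and for $v\in\Gamma_n$ the integrand of~\eqref{eq:integral} is invariant under translation by $\M$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the differences of the exponent vectors occurring in $S$. Choose one such vector $s$, and put $\Gamma_n=u+ns+\Gamma$. This set contains all the end points. By changing one entry of a composite step we see that $\Gamma$ contains every difference of two atomic steps. Hence it contains $2\Z^k$. It also contains $gu-u$ for all $g\in G$, because $u$ is an integer combination of atomic steps.

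By the triangle inequality $|S(e^{i\varphi})|\le S(\one)$, with equality if and only if $e^{i\gamma\cdot\varphi}=1$ for all $\gamma\in\Gamma$. So $\M$ is the character group of $\Z^k/\Gamma$. It follows that $\M\subseteq\{0,\pi\}^k$ and that $[\Gamma:2\Z^k]=2^k/|\M|$. Finally, for $v\in\Gamma_n$ the integrand is a linear combination of functions $e^{i\gamma\cdot\varphi}$ with $\gamma\in\Gamma$, each of which is invariant under $\M$.
\end{proof}

Near the origin, $\log S(e^x)$ is a $G$-invariant power series, that is, a symmetric series in $x_1^2,\dots,x_k^2$. With $p_r=x_1^r+\dots+x_k^r$, we may therefore define $\Lambda$, $\Omega$ and $\Psi$ by
\begin{equation}\label{eq:logS}
\log\frac{S(e^x)}{S(\one)}=\frac\Lambda2\,p_2+\frac\Omega8\,p_2^2+\frac\Psi{24}\,p_4+O(|x|^6),
\end{equation}
where $|x|$ is the Euclidean norm on $\C^k$. (For $k=1$ only $3\Omega+\Psi$ is determined, and any choice will do.) The first derivatives of $S$ vanish at $\one$, so
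\[ \Lambda=\frac{S''(\one)}{S(\one)},\qquad\text{where}\quad S''=\frac{\partial^2S}{\partial z_1^2}. \]
This is the weighted mean square of the first coordinate of a step, and it is positive by Assumption~\ref{ass}.

\section{Alternating polynomials and asymptotics}\label{sec:expansion}

A polynomial or power series $Q$ is called \emph{alternating} if $Q(gx)=\det(g)Q(x)$ for all $g\in G$. An alternating polynomial vanishes on $\partial\W$, since each point there is fixed by a reflection. The basic example is the Vandermonde determinant
\[ h(x)=\det_{1\le j,m\le k}\big(x_m^{2j-1}\big)=\prod_{j=1}^kx_j\prod_{1\le j<m\le k}(x_m^2-x_j^2), \]
which is homogeneous of degree $d=k^2$.

\begin{lemma}\label{lem:alternating}
An alternating power series has terms only in the degrees $d,d+2,d+4,\dots$. Its part of degree $d$ is $h$ times its coefficient of $x_1x_2^3\cdots x_k^{2k-1}$.
\end{lemma}

\begin{proof}
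Sign changes show that the exponents in any monomial that occurs are odd, and transpositions show that they are distinct. Their sum is thus congruent to $d$ modulo $2$, and at least $1+3+\dots+(2k-1)=d$. Equality holds only for the permutations of $(1,3,\dots,2k-1)$, whose coefficients agree up to the sign of the permutation.
\end{proof}

The Laplacian $\Delta$ commutes with $G$ and lowers degrees, so the lemma gives $\Delta h=0$. Next we apply it to the alternating series $D_u$. The variable $x_j$ occurs only in the $j$-th row of the determinant, so the relevant coefficient is $\det\big(2u_m^{2j-1}/(2j-1)!\big)$. Hence
\begin{equation}\label{eq:Du}
D_u=\kappa h+b+O(|x|^{d+4}),\qquad\kappa=\frac{2^kh(u)}{\prod_{j=1}^k(2j-1)!},
\end{equation}
with $b$ homogeneous of degree $d+2$.

Write the left hand side of~\eqref{eq:logS} as $\Lambda\big(p_2/2+\psi(x)\big)$. The series $\psi$ is $G$-invariant and starts in degree $4$. Expansion in powers of a scalar $\zeta$ therefore defines alternating polynomials $Q_r$ by
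\begin{equation}\label{eq:F}
F(\zeta,x)=D_u(\zeta x)\exp\big(\zeta^{-2}\psi(\zeta x)\big)=\sum_{r\ge0}\zeta^{d+2r}Q_r(x).
\end{equation}
The polynomials
\[ H_r=e^{-\Delta/2}Q_r=Q_r-\tfrac12\Delta Q_r+\tfrac18\Delta^2Q_r-\cdots \]
are alternating too, and $H_0=Q_0=\kappa h$. They enter through the formula
\begin{equation}\label{eq:fourier}
\frac1{(2\pi)^{k/2}}\int_{\R^k}Q(it)\,e^{-|t|^2/2-iy\cdot t}\,dt=\big(e^{-\Delta/2}Q\big)(y)\,e^{-|y|^2/2},
\end{equation}
valid for every polynomial $Q$ and all $y\in\R^k$. (For $Q(x)=e^{\lambda\cdot x}$ with $\lambda\in\R^k$ both sides equal $e^{-|y-\lambda|^2/2}$; now differentiate with respect to $\lambda$ at $0$.)

\begin{proposition}\label{prop:uniform}
Let $\eps=(n\Lambda)^{-1/2}$ and fix an integer $R\ge1$. As $n\to\infty$ we have, uniformly for all $v\in\W^0\cap\Gamma_n$,
\begin{equation}\label{eq:uniform}
P_n^+(u\to v)=\frac{|\M|\,S(\one)^n\,\eps^{k+d}}{(2\pi)^{k/2}}
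\left(\sum_{r=0}^{R-1}\eps^{2r}H_r(\eps v)\,e^{-|\eps v|^2/2}+O(\eps^{2R})\right).
\end{equation}
\end{proposition}

\begin{proof}
Choose $0<\delta<1$ such that $\psi$ is analytic and $|\psi(x)|\le|x|^2/4$ on the complex ball $|x|\le2\delta$. Let $C$ be the maximum of $|D_u|$ on that ball.

The balls of radius $\delta$ about the points of $\M$ are disjoint, and by Lemma~\ref{lem:lattice} they contribute equally to~\eqref{eq:integral}. Outside them, $|S(e^{i\varphi})|\le qS(\one)$ for some $q<1$, by compactness. In the ball about the origin we substitute $\varphi=\eps t$. Since $n\Lambda=\eps^{-2}$, this gives
\[
\frac{P_n^+(u\to v)}{S(\one)^n}=\frac{|\M|\,\eps^k}{(2\pi)^k}\int_{|t|<\delta/\eps}F(\eps,it)\,e^{-|t|^2/2-i\eps v\cdot t}\,dt+O(q^n).
\]
For fixed $t\ne0$, the function $\zeta\mapsto F(\zeta,it)$ is analytic on the disc $|\zeta|\le2\delta/|t|$, and bounded there by $Ce^{|t|^2/4}$. In the range of integration, $\eps$ is at most half the radius of this disc. Cauchy's bound for Taylor coefficients therefore yields
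\[
\left|F(\eps,it)-\sum_{r=0}^{R-1}\eps^{d+2r}Q_r(it)\right|\le2Ce^{|t|^2/4}\left(\frac{\eps|t|}{2\delta}\right)^{d+2R}.
\]
The integral of the right hand side against $e^{-|t|^2/2}$ is $O(\eps^{d+2R})$. The integrals of the $R$ polynomial terms can be extended to $\R^k$ with an error that is exponentially small in $n$, and are then given by~\eqref{eq:fourier}. All the bounds are independent of $v$, which occurs only in a factor of modulus one.
\end{proof}

\section{Walks with a fixed end point}\label{sec:fixed}

If $v$ is fixed, then $\eps v\to0$, and only the lowest terms of the polynomials $H_r$ matter.

\begin{theorem}\label{thm:fixed}
Suppose that Assumption~\ref{ass} holds, and let $u,v\in\W^0\cap\mathcal L$. Then
\begin{multline*}
P_n^+(u\to v)=|\M|\,S(\one)^n\left(\frac2\pi\right)^{k/2}\left(\frac1{n\Lambda}\right)^{k^2+k/2}
\frac{h(u)h(v)}{\prod_{j=1}^k(2j-1)!}\\
\times\left(1+\frac{c(u,v)}{n\Lambda}+O(n^{-2})\right)
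\end{multline*}
as $n\to\infty$ in the set $\{n:v\in\Gamma_n\}$, which contains every $n$ with $P_n^+(u\to v)>0$. Here, with $N=2k^2+k$,
\[ c(u,v)=-\frac{|u|^2+|v|^2}2+\frac N{24\Lambda}\Big(3(N+2)\Omega+(4k+1)\Psi\Big). \]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:alternating} there are constants $\gamma_r$, with $\gamma_0=1$, such that $H_r(\eps v)=\gamma_r\kappa h(v)\eps^d+O(\eps^{d+2})$. For $r=0$ there is no error term. With $R=d+2$, the bracket in~\eqref{eq:uniform} thus equals
\[ \kappa h(v)\,\eps^d\left(1+\Big(\gamma_1-\frac{|v|^2}2\Big)\eps^2+O(\eps^4)\right). \]
This is the asserted formula, with $c(u,v)=\gamma_1-|v|^2/2$.

It remains to compute $\gamma_1$. By~\eqref{eq:logS}--\eqref{eq:F} we have $Q_1=b+\frac{\kappa}{24\Lambda}\,h\,(3\Omega p_2^2+\Psi p_4)$, so the part of degree $d$ of $H_1$ is
\[ \gamma_1\kappa h=-\frac12\Delta b+\frac\kappa{24\Lambda}\cdot\frac18\Delta^2\big(3\Omega\,hp_2^2+\Psi\,hp_4\big). \]
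Comparing terms of degree $d$ in $\Delta D_u=|u|^2D_u$ gives $\Delta b=|u|^2\kappa h$. For the other term we use $\Delta(hp)=h\Delta p+2\nabla h\cdot\nabla p$, together with $\sum_jx_j\partial_jh=k^2h$ and
\[ \frac1h\sum_{j=1}^kx_j^3\,\partial_jh=p_2+2\sum_{j<m}\frac{x_m^4-x_j^4}{x_m^2-x_j^2}=(2k-1)p_2. \]
The result is
\[ \Delta(hp_2)=2Nh,\qquad\Delta(hp_2^2)=4(N+2)hp_2,\qquad\Delta(hp_4)=4(4k+1)hp_2. \]
Hence $\gamma_1=-\frac{|u|^2}2+\frac N{24\Lambda}\big(3(N+2)\Omega+(4k+1)\Psi\big)$.
\end{proof}

\begin{remark}\label{rem:correction}
In \cite[Theorem~5.1]{FB} the number $1$ stands in place of $c(u,v)$. To see that this cannot be right, take $k=1$, $S(z)=z+1/z$ and $u=v=1$, so that $(\Lambda,\Omega,\Psi)=(1,0,-2)$. For $n=2m$ the walks are counted by the Catalan number
\[ \frac1{m+1}\binom{2m}m=\frac{4^m}{\sqrt\pi\,m^{3/2}}\left(1-\frac9{4n}+O(n^{-2})\right), \]
in agreement with $c(1,1)=-1-\frac54$. The two parts of $c(u,v)$ are lost in~\cite{FB} because a factor $|u|^2$ is missing from Lemma~4.8 there, and because the quartic terms of~\eqref{eq:logS} are dropped although they contribute at relative order $1/n$.
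\end{remark}

\section{Walks with a free end point}\label{sec:free}

We now sum~\eqref{eq:uniform} over $v$. A Riemann sum of mesh $\eps$ over a region with a boundary has in general an error of order $\eps$. We gain a further factor $\eps$ because our summands vanish on the boundary.

\begin{lemma}[Midpoint rule]\label{lem:midpoint}
Let $H$ be an alternating polynomial, and let $f(y)=H(y)e^{-|y|^2/2}$ for $y\in\W$ and $f(y)=0$ otherwise. For each coset $K$ of $2\Z^k$ in $\Z^k$ we have
\[ (2\eps)^k\sum_{v\in K}f(\eps v)=\int_{\W}f(y)\,dy+O(\eps^2),\qquad\eps\to0. \]
\end{lemma}

\begin{proof}
The cubes $\eps v+[-\eps,\eps]^k$, $v\in K$, have volume $(2\eps)^k$ and tile $\R^k$. Let $E_v$ be the mean of $f$ over such a cube minus its value at the centre. We must show that $\sum_vE_v=O(\eps^{2-k})$. Put $\omega_v=\prod_je^{-\eps|v_j|}$. On the cube, $H(y)e^{-|y|^2/2}$ and its first and second derivatives are $O(\omega_v)$, uniformly in $v$ and $\eps\le1$.

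If the cube does not meet $\partial\W$, then $E_v=O(\eps^2\omega_v)$ by Taylor's formula, since the linear term has mean zero. The sum of all $\omega_v$ is $O(\eps^{-k})$.

If the cube meets $\partial\W$, then it contains a zero of $H$. So $f=O(\eps\omega_v)$ on the cube, and $E_v=O(\eps\omega_v)$. In this case $|v_1|\le1$, or $|v_j-v_{j-1}|\le2$ for some $j\ge2$. Under each of these $k$ conditions one coordinate has at most five possible values once the others are given, so the sum of these $\omega_v$ is $O(\eps^{1-k})$.

Both kinds of cubes therefore contribute $O(\eps^{2-k})$.
\end{proof}

\begin{theorem}\label{thm:free}
Suppose that Assumption~\ref{ass} holds, and let $u\in\W^0\cap\mathcal L$. Then, as $n\to\infty$,
\[
P_n^+(u)=S(\one)^n\left(\frac2\pi\right)^{k/2}\left(\frac1{n\Lambda}\right)^{k^2/2}h(u)\left(\prod_{j=1}^k\frac{(j-1)!}{(2j-1)!}\right)\big(1+O(n^{-1})\big).
\]
\end{theorem}

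\begin{proof}
Let $f_r$ be the function that Lemma~\ref{lem:midpoint} associates with $H_r$. Since $\mathcal S$ is finite, there is a constant $B>0$ such that all end points satisfy $|v|\le Bn$. We sum~\eqref{eq:uniform}, with $R=k+1$, over the $O(\eps^{-2k})$ points $v\in\W^0\cap\Gamma_n$ in this range. The remainders in the bracket add up to $O(\eps^2)$. In the main terms we may drop the restriction $|v|\le Bn$ at an exponentially small cost, because $|\eps v|^2>B^2n/\Lambda$ beyond it. Thus
\[
P_n^+(u)=\frac{S(\one)^n\eps^d}{(2\pi)^{k/2}}\left(\sum_{r=0}^k\eps^{2r}\,|\M|\,\eps^k\sum_{v\in\Gamma_n}f_r(\eps v)+O(\eps^{k+2})\right).
\]
As $\Gamma_n$ consists of $2^k/|\M|$ cosets of $2\Z^k$, Lemma~\ref{lem:midpoint} gives
\[ |\M|\,\eps^k\sum_{v\in\Gamma_n}f_r(\eps v)=\int_\W f_r(y)\,dy+O(\eps^2). \]
The terms with $r\ge1$ are therefore $O(\eps^2)$, and we are left with
\[ P_n^+(u)=\frac{S(\one)^n\eps^d}{(2\pi)^{k/2}}\left(\kappa\int_\W h(y)e^{-|y|^2/2}\,dy+O(\eps^2)\right). \]
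The integral equals $\prod_{j=1}^k(j-1)!$ by Proposition~\ref{prop:selberg}, and $\kappa$ is given by~\eqref{eq:Du}.
\end{proof}

\section{Applications}\label{sec:applications}

We record the values of the parameters for the models treated in \cite[Section~7]{FB}, where their translation into walks can be found. The second order terms below replace those given there.

\subsection{Vicious walkers with a wall: the lock step model}
Here $S(z)=\prod_j(z_j+1/z_j)$ and $S(\one)=|\M|=2^k$. From $\log\cosh x=x^2/2-x^4/12+\cdots$ we get $(\Lambda,\Omega,\Psi)=(1,0,-2)$, and so
\[ c(u,v)=-\frac{|u|^2+|v|^2}2-\frac{k(2k+1)(4k+1)}{12}. \]

\subsection{Vicious walkers with a wall: the random turns model}
Here $S(z)=\sum_j(z_j+1/z_j)$, $S(\one)=2k$ and $|\M|=2$. Since $S(e^x)=2k+p_2+p_4/12+\cdots$, we have $(\Lambda,\Omega,\Psi)=(1/k,-1/k^2,1/k)$, and so
\[ c(u,v)=-\frac{|u|^2+|v|^2}2-\frac{(2k+1)(k^2+k+3)}{12}. \]

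\subsection{Non-crossing tangled diagrams}
By \cite[Observations~1 and~2]{CQRZ}, the number of $(k+1)$-non-crossing tangled diagrams on $n$ points is $P_n^+(u\to u)$ for $u=(1,2,\dots,k)$, $A(z)=\sum_j(z_j+1/z_j)$ and $S=\eta+A+A^2$. Here $\eta=1$ if isolated points are allowed, and $\eta=0$ if they are not. We find $|\M|=1$, $h(u)=\prod_j(2j-1)!$ and
\[ S(\one)=\eta+2k+4k^2,\qquad\Lambda=\Psi=\frac{2+8k}{S(\one)},\qquad\Omega=\frac8{S(\one)}-\Lambda^2. \]
With $N=2k^2+k$ as before, this gives
\[ c(u,u)=\frac N8\left((N+2)\Big(\frac4{4k+1}-\Lambda\Big)-1\right). \]

\appendix

\section{A Selberg type integral}

The following evaluation is a limiting case of Selberg's integral. For completeness we prove it by Aomoto's method of integration by parts~\cite{Ao}.

\begin{proposition}\label{prop:selberg}
The integral $I_k=\int_\W h(y)e^{-|y|^2/2}\,dy$ equals $\prod_{j=1}^k(j-1)!$.
\end{proposition}

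\begin{proof}
Clearly $I_1=1$. Let $k=m+1\ge2$, and for $0\le r\le m$ put
\[ \Phi_m(s)=e^{-(s_1+\dots+s_m)/2}\prod_{1\le j<l\le m}|s_l-s_j|,\qquad J_r=\int_{(0,\infty)^m}s_1\cdots s_r\,\Phi_m(s)\,ds. \]
The substitution $t_j=y_j^2$ gives $I_k=2^{-k}\int_\W\Phi_k(t)\,dt$, and likewise $I_m=J_0/(2^mm!)$. For $t=(\tau,\tau+s_1,\dots,\tau+s_m)\in\W$ we have $\Phi_k(t)=e^{-k\tau/2}s_1\cdots s_m\Phi_m(s)$. Integration over $\tau$ then shows that $I_k=J_m/(k\,2^mm!)$.

Let $1\le r\le m$. As a function of $s_r$, the integrand of $J_r$ is continuous and piecewise smooth, and it vanishes at $0$ and at $\infty$. Integrating its derivative, we obtain
\[ 0=J_{r-1}-\frac12J_r+\sum_{j\ne r}\int_{(0,\infty)^m}\frac{s_1\cdots s_r}{s_r-s_j}\,\Phi_m(s)\,ds. \]
Averaging over the exchange of $s_j$ and $s_r$ shows that the $j$-th summand is $0$ for $j<r$ and $J_{r-1}/2$ for $j>r$. Hence $J_r=(m-r+2)J_{r-1}$. It follows that $J_m=k!\,J_0$, that is, $I_k=(k-1)!\,I_{k-1}$.
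\end{proof}

\begin{thebibliography}{99}

\bibitem{Ao}
K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{Bi}
P.~Biane, \emph{Estimation asymptotique des multiplicit\'es dans les puissances tensorielles d'un $\mathfrak g$-module}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 849--852.

\bibitem{CFR}
F.~Chapon, \'E.~Fusy and K.~Raschel, \emph{Polyharmonic functions and random processes in cones}, arXiv:2001.07149.

\bibitem{CQRZ}
W.~Y.~C. Chen, J.~Qin, C.~M. Reidys and D.~Zeilberger, \emph{Efficient counting and asymptotics of $k$-noncrossing tangled diagrams}, Electron. J. Combin. \textbf{16} (2009), R37.

\bibitem{CEO}
K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, arXiv:2301.09804.

\bibitem{DFZ}
D.~Denisov, W.~FitzGerald and K.~Zhang, \emph{Random walks in Weyl chambers}, arXiv:2510.22808.

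\bibitem{DW}
D.~Denisov and V.~Wachtel, \emph{Random walks in cones}, Ann. Probab. \textbf{43} (2015), 992--1044.

\bibitem{FB}
T.~Feierl, \emph{Asymptotics for the number of walks in a Weyl chamber of type $B$}, Random Structures Algorithms \textbf{45} (2014), 261--305; arXiv:0906.4642. All statements and numbers quoted here are those of the arXiv version dated December 15, 2010.

\bibitem{FA}
T.~Feierl, \emph{Asymptotics for the number of zero drift reflectable walks in a Weyl chamber of type $A$}, arXiv:1806.05998.

\bibitem{GZ}
I.~M. Gessel and D.~Zeilberger, \emph{Random walk in a Weyl chamber}, Proc. Amer. Math. Soc. \textbf{115} (1992), 27--31.

\bibitem{Gr}
D.~J. Grabiner, \emph{Asymptotics for the distributions of subtableaux in Young and up-down tableaux}, Electron. J. Combin. \textbf{11}(2) (2006), R29.

\bibitem{GM}
D.~J. Grabiner and P.~Magyar, \emph{Random walks in Weyl chambers and the decomposition of tensor powers}, J. Algebraic Combin. \textbf{2} (1993), 239--260.

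\bibitem{KS}
W.~K\"onig and P.~Schmid, \emph{Random walks conditioned to stay in Weyl chambers of type C and D}, Electron. Commun. Probab. \textbf{15} (2010), 286--296.

\bibitem{KGV}
C.~Krattenthaler, A.~J. Guttmann and X.~G. Viennot, \emph{Vicious walkers, friendly walkers and Young tableaux II: with a wall}, J. Phys. A \textbf{33} (2000), 8835--8866.

\bibitem{La}
M.~Larsen, \emph{Tensor power asymptotics for linearly reductive groups}, arXiv:2512.22985.

\bibitem{TZ}
T.~Tate and S.~Zelditch, \emph{Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers}, J. Funct. Anal. \textbf{217} (2004), 402--447.

\end{thebibliography}

\end{document}
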